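\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[letterpaper,margin=1.02in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\relcat}{\operatorname{relcat}}
\newcommand{\msecat}{\operatorname{Msecat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fl}{\mathrm{fl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Fibre duality and strict gaps]{Fibre duality, self-intersection, and strict gaps between sectional invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
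\subjclass[2020]{Primary 55M30; Secondary 55P62, 57P10}
\keywords{Sectional category, relative category, Poincar\'e duality, Thom morphism, Sullivan model}

\begin{document}
\begin{abstract}
Parent asked whether Poincar\'e duality of the fibre forces the module
sectional category, sectional category and relative category of a
rational section to coincide. We show that it does not. With one fixed
connected sum of products of spheres as fibre, the three invariants take
the values $(n,n,n+1)$ and $(n,n+1,n+1)$ for every $n\geq11$. The derived
self-intersection formula can also fail. For a $(c-1)$-connected fibre of
dimension $N$, it holds over bases of dimension less than $N+c-1$ when $N$
is odd, and less than $N+2c-2$ when $N$ is even. The second range is new,
and neither bound can be raised in general.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y\to X$ be a fibration with fibre $F$ and a section $f$, all spaces
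being simply connected and of finite rational type. The module sectional
category, sectional category and relative category of the rationalized
section satisfy
\begin{equation}\label{eq:chain}
 \msecat(f_\Q)\leq\secat(f_\Q)\leq\relcat(f_\Q)\leq\msecat(f_\Q)+1,
\end{equation}
where the last inequality is due to Parent \cite[Theorem~1.3]{ParentI}.
If the three numbers are not equal, they form a triple $(n,n,n+1)$ or
$(n,n+1,n+1)$. Can either triple occur when $H^*(F;\Q)$ satisfies
Poincar\'e duality?

Parent \cite{Parent} approaches this question through the Thom morphism.
Let $\varphi:R\to A$ be a split Sullivan model of $f$, and let $N$ be the
formal dimension of $F$. Duality provides a morphism $\tau:A[-N]\to R$ in
the derived category $\mathcal D(R)$, and a class $e=[\varphi\tau(1)]$ in
$H^N(A)$. By his Thom criterion \cite[Theorem~A]{Parent}, the three
invariants agree as soon as $\varphi\tau$ is multiplication by $e$:
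\begin{equation}\label{eq:formula}
 \varphi\tau=\varphi^*(m_e)\qquad\text{in }\mathcal D(R).
\end{equation}
This is the \emph{derived self-intersection formula}. Parent proves equality
for bases of small dimension, fibres of finite total rational homotopy,
smooth bundles, and relative Frobenius models \cite[Theorem~B]{Parent}.
He leaves open whether duality alone implies equality, and whether it
implies \eqref{eq:formula} \cite[Section~7.2]{Parent}. Both answers are
negative.

\begin{maintheorem}[Both strict gaps occur]\label{thm:gaps}
There is a closed $21$-connected $63$-manifold $F$, a connected sum of
products of two spheres, with the following property. For every $n\geq11$
there are two fibrations with fibre $F_\Q$, each over the rationalization
of a closed simply connected manifold, with sections $f_1$ and $f_2$ such
that
\begin{align*}
 \msecat(f_1)&=n,& \secat(f_1)&=n,& \relcat(f_1)&=n+1,\\
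 \msecat(f_2)&=n,& \secat(f_2)&=n+1,& \relcat(f_2)&=n+1.
\end{align*}
\end{maintheorem}

In the theorem on smooth bundles it is therefore not enough that base and
fibre be closed manifolds. Doeraene and El Haouari \cite{DEH} conjectured
that $\secat=\relcat$ for every map with a homotopy retraction. The section
$f_1$ shows that this fails even for rational spaces. The section $f_2$
contradicts the conjecture of Carrasquel-Vera \cite{CV} that
$\msecat=\secat$ for rational maps with a homotopy retraction. Parent had
already disproved the latter with the triple $(2,3,3)$, leaving undecided
whether his fibre satisfies duality \cite[Section~7.1]{Parent}.

The formula \eqref{eq:formula} fails over much smaller bases, and we locate
the first dimension in which it can do so.

\begin{maintheorem}[The range of the self-intersection formula]
\label{thm:range}
Suppose that $F$ is rationally $(c-1)$-connected, $c\geq2$, with
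Poincar\'e duality cohomology of formal dimension $N$, and that
$H^{>q}(X;\Q)=0$. Put
\[
 q_0=\begin{cases}N+c-1&\text{if $N$ is odd},\\
                  N+2c-2&\text{if $N$ is even}.\end{cases}
\]
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item If $q<q_0$, then \eqref{eq:formula} holds and
$\msecat(f_\Q)=\secat(f_\Q)=\relcat(f_\Q)$.
\item For every even $c$ and every sufficiently large $N$, there is an
example with $q=q_0$ in which \eqref{eq:formula} fails.
\end{enumerate}
\end{maintheorem}

The bound $q<N+c-1$ is Parent's \cite[Theorem~3.6]{Parent}. The larger
range for even $N$ and the examples in (2) are new.

Both theorems rest on the form $\chi$ obtained by integrating the square of
the Thom morphism over the fibre. Its value on the unit is $e$, and
\eqref{eq:formula} says that it has no further component. To prove
Theorem~\ref{thm:gaps} we glue two fibrations with the same fibre. In the
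first, $\chi$ takes a further nonzero value $\lambda$. The second forces
every module retraction to take prescribed values on certain elements. The
product of $\lambda$ with one such value obstructs relative category, and
its product with two of them obstructs sectional category. The construction
of $\lambda$ was suggested by the trace obstructions to embedding the
diagonal and to lifting homotopy automorphisms to configuration spaces
\cite{KN,NW}, although no result about them is used.

Section~\ref{sec:prelim} recalls the algebraic criteria and defines $\chi$.
Section~\ref{sec:obstruction} proves Theorem~\ref{thm:range}(1) and derives
the two obstructions. Section~\ref{sec:construction} constructs $\lambda$
and proves Theorem~\ref{thm:range}(2). Section~\ref{sec:gaps} proves
Theorem~\ref{thm:gaps}, and Section~\ref{sec:questions} lists what is left
open.

\section{Preliminaries}\label{sec:prelim}

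\subsection{Split models and sectional invariants}

We use commutative differential graded algebras (CDGAs) over $\Q$ as in
\cite{FHT}, with Koszul signs and $\partial h=dh-(-1)^{|h|}hd$. A
\emph{base} is a nonnegatively graded CDGA $A$ of finite type with
$A^0=\Q$ and $A^1=0$. A \emph{split model} over $A$ is a minimal relative
Sullivan algebra $R=A\otimes\Lambda W$, with $W=W^{\geq2}$ of finite type,
in which $I=(W)$ is a differential ideal. The projection $\varphi:R\to A$
models a section $f$ of a fibration of rational spaces whose fibre has
minimal model $\Lambda W$. The modules $I^m$ and $R/I^m$ are semifree over
$A$.

The invariants are normalized. Thus $\secat(f)<m$ means that the $m$-fold
fibrewise join of $f$ has a homotopy section. Relative category requires
that section to be compatible with the canonical map from $X$, while module
sectional category requires only a module retraction of models. We use the
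following descriptions.

\begin{theorem}[Carrasquel-Vera, Parent]\label{thm:criteria}
For a split model and $m\geq1$:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\msecat(f)<m$ if and only if $I^m\to R$ is zero in $\mathcal D(R)$;
\item $\secat(f)<m$ if and only if a relative Sullivan model of
$R\to R/I^m$ has a CDGA retraction;
\item $\relcat(f)<m$ if and only if $I^m\to I$ is zero in $\mathcal D(R)$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are \cite[Theorem~3.3]{CV}, and (c) is
\cite[Theorem~3.1]{ParentI}. Parent takes $A$ to be a minimal Sullivan
algebra, but this is no restriction. Choose a surjective quasi-isomorphism
$\widehat A\to A$ from a Sullivan base. The minimal model of
$\widehat A\to R$ has an augmentation lifting $\varphi$, and returns $R$
under base change. A second base change, along a quasi-isomorphism from
$\widehat A$ to its minimal model, gives a model of Parent's form. Neither
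changes the quasi-isomorphism types of the $I^m$.

Each of the three algebraic conditions is preserved by every base change.
Hence the invariants do not increase when the fibration is pulled back.

\subsection{Duality and the self-intersection form}

A \emph{Poincar\'e family of dimension $N$} over $A$ is an augmented
$A$-algebra $\varphi:R\to A$, homotopically projective as an $A$-module,
whose fibre $\Q\otimes_AR$ has simply connected Poincar\'e duality
cohomology of formal dimension $N$. Its minimal relative Sullivan model is
a split model, once each generator $w$ is replaced by $w-\varphi(w)$.

\begin{lemma}[{Duality over the base \cite[Lemma~3.1]{Parent}}]
\label{lem:duality}
A Poincar\'e family is homotopy equivalent to a finite semifree $A$-module.
It has a \emph{fibre integration}, that is, an $A$-linear cocycle
$\Pi:R\to A$ of degree $-N$ which orients the fibre, and
$r\mapsto\Pi(r\cdot-)$ is a quasi-isomorphism $R\to\Hom_A(R,A)[-N]$.
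\end{lemma}

Since $H^0(R)=\Q$, fibre integration is unique up to homotopy and a nonzero
scalar. For every $R$-module $M$, composition with $\Pi$ is an isomorphism
\begin{equation}\label{eq:duality}
 \Ext_R^j(M,R)\cong\Ext_A^{j-N}(M,A).
\end{equation}
The \emph{Thom morphism} is the class $\tau\in\Ext_R^N(A,R)$ with
$\Pi\tau=\id_A$. Let $T\to R$ be a morphism of $A$-algebras, for instance
the identity, and let $\varepsilon:C\to A$ be a semifree resolution over
$T$. By Lemma~\ref{lem:duality}, a $T$-linear cocycle $\tau:C\to R$
represents the restriction of the Thom morphism exactly when
\begin{equation}\label{eq:thom}
 \Pi(\tau(u)\,r)\simeq\varepsilon(u)\,\varphi(r)
 \qquad\text{as cocycles }C\otimes_TR\to A.
\end{equation}

\begin{definition}[Self-intersection form]
Put $\Gamma=A\otimes_R^{\mathbf L}A$, with multiplication
$\pi:\Gamma\to A$. The \emph{self-intersection form} is the $A$-linear map
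of degree $N$
\[
 \chi=\Pi\circ(\tau\cdot\tau):\Gamma\longrightarrow A,
\]
where a dot denotes the tensor product of maps followed by multiplication.
The \emph{self-intersection ideal} $\mathfrak s(R)\subset H(A)$ is the
image of $H(\chi)$.
\end{definition}

We need three properties. First, \eqref{eq:thom} gives
$\chi\simeq\varepsilon\cdot\varphi\tau$. Thus $\chi$ corresponds to
$\varphi\tau$ under the adjunction $\Ext_A(\Gamma,A)\cong\Ext_R(A,A)$, and
\begin{equation}\label{eq:scalar}
 \text{\eqref{eq:formula} holds}\iff
 \chi\simeq e'\pi\ \text{ for some }e'\in H^N(A).
\end{equation}
Second, the map in Lemma~\ref{lem:duality} is a homotopy equivalence over
$A$. Hence $\tau$ and $\chi$ commute with base change along any morphism of
$\mathbb Z$-graded CDGAs. Third, let $\fl$ be the flip of $C\otimes_TC$.
For maps $\tau',\tau'':C\to R$ of degree $N$, graded commutativity gives
\begin{equation}\label{eq:symmetry}
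 \Pi\circ(\tau'\cdot\tau'')=(-1)^N\,\Pi\circ(\tau''\cdot\tau')\circ\fl.
\end{equation}

\section{Self-intersection as an obstruction}\label{sec:obstruction}

\subsection{Symmetry and the dimension bound}

For even $N$, symmetry removes the lowest part of $\ker\pi$ from
consideration.

\begin{proof}[Proof of Theorem~\ref{thm:range}\textup{(1)}]
The odd case is \cite[Theorems~3.4 and~3.6]{Parent}, so let $N$ be even.
Take a relative Sullivan resolution $R\to C\to A$ and put
$\Gamma=C\otimes_RC$. By \eqref{eq:symmetry}, both $\chi$ and $\pi$ vanish
on the $(-1)$-eigenspace of $\fl$. The $(+1)$-eigenspace is $A\oplus M$,
where $M$ is its intersection with $\ker\pi$. By \eqref{eq:scalar}, it
suffices to prove $\Ext_A^N(M,A)=0$.

The algebra $\Q\otimes_A\Gamma$ models $\Omega F$, and the flip induces
inversion of loops. The reduced cohomology of $\Omega F$ vanishes below
degree $c-1$. Its classes of degree less than $2c-2$ are therefore
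primitive, and inversion acts on them by $-1$. So $H(\Q\otimes_AM)$ lies in
degrees at least $2c-2$, and the same is true of the cells of a minimal
semifree resolution of $M$.

Replace the target $A$ by a quasi-isomorphic quotient which vanishes above
degree $q$ \cite[Lemma~3.5]{Parent}. A map of degree $N$ sends every cell
to degree at least $N+2c-2>q$, and so is zero. This proves
\eqref{eq:formula}, and the Thom criterion gives equality of the three
invariants.
\end{proof}

\subsection{A linear and a quadratic obstruction}

Duality turns a module retraction into a condition on the orientation, as
it does in \cite{FHL,CKV}. The retractions which define the other two
invariants must satisfy further equations.

Let $R$ be a split model of a Poincar\'e family, and fix $\Pi$ and
$m\geq2$. A \emph{correction} is an $A$-linear map $h:R\to A$ of degree
$-N-1$ such that
\[
 \Pi_h=\Pi-\partial h\quad\text{vanishes on }I^m.
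\]
Call a homogeneous element $z\in I^{m-1}$ \emph{admissible} if $dz\in I^m$.
Then $\Pi_h(z)$ is a cocycle of $A$.

\begin{proposition}[The two obstructions]\label{prop:obstruction}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\msecat(f)<m$ if and only if a correction exists.
\item If $\relcat(f)<m$, there is a correction $h$ with
$[\Pi_h(z)]\,\mathfrak s(R)=0$ for all admissible $z$.
\item If $\secat(f)<m$, there is a correction $h$ with
$[\Pi_h(z)]\,[\Pi_h(z')]\,\mathfrak s(R)=0$ for all admissible $z,z'$.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)}, $h$ can be chosen so that
$A'\otimes_Ah$ has the same property for $A'\otimes_AR$, for every morphism
of bases $A\to A'$.
\end{proposition}
\begin{proof}
By \eqref{eq:duality}, the inclusion $I^m\to R$ is zero in $\mathcal D(R)$
exactly when $\Pi|_{I^m}$ has an $A$-linear nullhomotopy. Such a
nullhomotopy extends by zero on the monomials of length less than $m$. This
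proves (i).

Under the hypothesis of (ii) or (iii), Theorem~\ref{thm:criteria} gives a
left inverse $\rho$ of $R\to R/I^m$ in $\mathcal D(R)$. In case (ii), it
comes from a nullhomotopy with values in $I$, so $\varphi\rho$ is the
projection $R/I^m\to A$. In case (iii), it is represented by an algebra
morphism. In either case $\Pi\rho$ is represented by an $A$-linear cocycle
on $R/I^m$ whose pullback to $R$ is homotopic to $\Pi$. That pullback is
$\Pi_h$ for a correction $h$. All these properties of $\rho$ and $h$
survive base change, so it is enough to derive the equations over $A$.

An admissible element $z$ defines an $R$-linear cocycle
$\widehat z:A\to R/I^m$ with $\widehat z(1)=z$. We have
\[
 \rho\widehat z=\pm\Pi_h(z)\,\tau\qquad\text{in }\Ext_R(A,R),
\]
because the two sides have the same image under \eqref{eq:duality}.

In case (ii), $\varphi\rho\widehat z=0$ since $z\in I$. Hence
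$\Pi_h(z)\varphi\tau=0$, and adjunction gives $\Pi_h(z)\chi\simeq0$.

In case (iii), $\widehat z\cdot\widehat z'=0$ since
$zz'\in I^{2m-2}\subset I^m$. As $\rho$ preserves products,
$\rho\widehat z\cdot\rho\widehat z'$ is the zero morphism $\Gamma\to R$.
Composing with $\Pi$ gives $\Pi_h(z)\Pi_h(z')\chi\simeq0$.
\end{proof}

\section{A Poincar\'e family with nonscalar self-intersection}
\label{sec:construction}

By \eqref{eq:thom}, the restriction of $\chi$ to a polynomial algebra $T$
depends only on the $T$-module $R$, its duality pairing and the functional
$\varphi$. We put a truncated Koszul complex inside $R$ and let $\varphi$
read its top coefficient. The remaining summands serve to make $\varphi$
multiplicative and the pairing perfect.

\subsection{Two Koszul complexes}

Let $T=A_0[y_1,\dots,y_k]$, with $dy_1=0$ and $dy_i=a_iy_1^2$ for $i\geq2$.
Put $c=|y_1|$. We treat two cases together.
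\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=*]
\item $k\in\{1,2\}$, $A_0=\Q$, $a_i=0$, and every $y_i$ has the same even
degree $c\geq2$.
\item $k=3$, $A_0=(\Lambda(a_2,a_3),0)$, $|a_i|=3$, $|y_1|=2$ and
$|y_2|=|y_3|=6$.
\end{enumerate}
Let $\delta=\sum_i(|y_i|-1)$, which has the parity of $k$, and let
$E=T/(y_1^2,y_2,\dots,y_k)=A_0[y_1]/(y_1^2)$. With $i\geq2$, define
\begin{align*}
 C&=T\otimes\Lambda(\zeta_1,\dots,\zeta_k),&
 d\zeta_1&=y_1,& d\zeta_i&=y_i+a_iy_1\zeta_1,\\
 K&=T\otimes\Lambda(\xi_1,\dots,\xi_k),&
 d\xi_1&=y_1^2,& d\xi_i&=y_i+a_i\xi_1.
\end{align*}
The projections $\varepsilon:C\to A_0$ and $\varepsilon:K\to E$ are
quasi-isomorphisms, as one sees by replacing the generators $y_i$, $i\geq2$,
by $d\zeta_i$ or $d\xi_i$.

In $C\otimes_TC$ put $\theta_i=\zeta_i\otimes1-1\otimes\zeta_i$. Then
$d\theta_1=0$ and $d\theta_i=a_iy_1\theta_1$ for $i\geq2$. Hence
$Z=\theta_1\cdots\theta_k$ is a cocycle of degree $\delta$, and
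\begin{equation}\label{eq:Z}
 \fl(Z)=(-1)^kZ,\qquad
 (\varepsilon\otimes1)Z=(-1)^k\zeta_1\cdots\zeta_k,\qquad \pi(Z)=0.
\end{equation}

For $L\subset\{2,\dots,k\}$, write $\zeta_L$ and $\xi_L$ for the ordered
products. The formulas
\[
 \gamma(\zeta_L)=y_1\xi_L,\qquad\gamma(\zeta_1\zeta_L)=\xi_1\xi_L
\]
define a $T$-linear cocycle $\gamma:C\to K$ of degree $c$ with
$\varepsilon\gamma=y_1\varepsilon$. Let $j:K\to E$ send an element to the
image in $E$ of its left coefficient of $\xi_1\cdots\xi_k$. This map lowers
degree by $\delta+c$. It satisfies $jd=0$, since $dT\subset(y_1^2)$ and
$d(\xi_1\cdots\xi_k)$ has no term of length $k$ in the $\xi_i$.

Give $A_0$ weight $0$, $y_1$ weight $1$, and the other generators of $K$
weight $2$. The differential preserves weight, and $E$ has weights $0$ and
$1$. Let $S$ and $K'$ be the quotients of $T$ and $K$ by all elements of
weight greater than $2k+1$. They are finite semifree $A_0$-modules, and
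$K'$ is an $S$-module. Both $\varepsilon$ and $j$ descend to $K'$, and
$\varepsilon:K'\to E$ is still a quasi-isomorphism.

\subsection{The algebra and its section}

Fix integers $p>c$ and $N$, both of the parity of $k$, with $N$ large. Let
$\sigma$ be a variable of even degree $p+\delta+c$. Throughout this section
$M[\sigma]$ means $M\otimes\Q[\sigma]/(\sigma^2)$, and $A_1=A_0[\sigma]$.
Take symbols $\nu,\mu$ of degree $p$ and $\mu'$ of degree $p+|\sigma|$, and
form the sum of differential $S$-modules
\[
 B=S[\sigma]\oplus E[\sigma]\nu\oplus K'\mu\oplus E\mu'.
\]
Make it a CDGA over $S[\sigma]$ by setting, for $\kappa\in K'$,
\[
 \kappa\mu\cdot\sigma=\varepsilon(\kappa)\mu',\qquad
 \mu'\cdot\sigma=0,\qquad \kappa\mu\cdot\nu=j(\kappa)\mu'.
\]
All other products among the last three summands are zero. The Leibniz rule
holds because $\varepsilon d=jd=0$. Associativity holds because any product
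of three factors taken from $\sigma$ and the last three summands is zero.

Now apply the usual algebraic doubling construction. Let
\[
 B^*=\Hom_{A_1}(B,A_1)[-N],\qquad P=B\oplus B^*,\qquad (B^*)^2=0,
\]
and let $\Pi:P\to A_1$ be zero on $B$ and evaluation at $1$ on $B^*$. We
take $N$ so large that $B^*$ lies in degrees greater than $c$. In case (II)
the monomial $A_0$-bases of $S$ and $K'$ have degrees at most $20$, and we
take $p=3$ and $N=23$.

Let $\nu^*\in B^*$ be the coefficient of $y_1\nu$. Let $\mu^*$ be the
coefficient of $y_1\mu$ after applying
\[
 K'\mu\oplus E\mu'\to E[\sigma]\mu,\qquad
 \kappa\mu\mapsto\varepsilon(\kappa)\mu,\quad\mu'\mapsto\sigma\mu.
\]
Both are extended by zero on the other summands. Then
\[
 B^*=S^*[\sigma]\oplus E[\sigma]\nu^*\oplus E\mu^*\oplus K^*,
\]
where $S^*$ is the shifted $A_0$-dual of $S$, and $K^*$ consists of the
functionals $K'\mu\to\sigma A_0$. Indeed, a functional on
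$K'\mu\oplus E\mu'$ agrees on $E\mu'$ with a unique element of $E\mu^*$,
and the difference is annihilated by $\sigma$.

The section exists over a larger base. Let $H$ be the algebra with basis
$1,\sigma,\sigma',\alpha,\alpha',\ell$, where
\[
 |\alpha|=|\sigma|,\qquad|\alpha'|=|\sigma'|=N-p-c,\qquad
 \sigma\sigma'=\alpha\alpha'=\ell,
\]
and all other products of basis elements of positive degree vanish. It is
the cohomology of a connected sum of two products of even spheres, and
$|\ell|=N+\delta$. Put $\bar A=A_0\otimes H$, with zero differential.

\begin{lemma}[A section with a tangent vector]\label{lem:section}
There is a morphism of CDGAs $\psi:P\to\bar A[y_1]/(y_1^2)$ which extends
the projection $S[\sigma]\to E[\sigma]$, vanishes on $\nu$, $\mu'$, $S^*$
and $K^*$, and satisfies
\[
 \psi(\kappa\mu)=j(\kappa)\alpha,\qquad\psi(\mu^*)=\alpha',\qquad
 \psi(\nu^*)=\pm\sigma'.
\]
\end{lemma}
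\begin{proof}
The ideal $\mathfrak a=E[\sigma]\nu\oplus E\mu'$ of $B$ has square zero.
The functionals vanishing on it form the submodule
$J=S^*[\sigma]\oplus K^*$, so $\mathfrak aB^*\subset J$. Thus
$\mathfrak a\oplus J$ is a differential ideal of $P$, with quotient
\[
 S[\sigma]\oplus K'\mu\oplus E\mu^*\oplus E[\sigma]\nu^*.
\]
Products with $\mu^*$ and $\nu^*$ in this quotient are computed by
evaluating on $\mathfrak a$. The variable $\sigma$ annihilates $K'\mu$ and
$\mu^*$, and the only nonzero product among the last three summands is
\[
 \kappa\mu\cdot\mu^*=\pm j(\kappa)\,\sigma\nu^*,
\]
dual to $\kappa\mu\cdot\nu=j(\kappa)\mu'$. Both sides are left $S$-linear
in $\kappa$, so the sign is independent of $\kappa$. Use that sign to
define $\psi(\nu^*)$. The relations of $H$ then say that $\psi$ is
multiplicative. Finally $\psi d=0$, because $jd=0$ and $dS\subset(y_1^2)$.
\end{proof}

Choose a minimal relative Sullivan model $\widetilde P\to P$ of
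$T[\sigma]\to P$ and put $\bar R=\bar A\otimes_{A_1}\widetilde P$. It
inherits $\Pi:\bar R\to\bar A$ and $\psi:\bar R\to\bar A[y_1]/(y_1^2)$.
Write
\begin{equation}\label{eq:psi}
 \psi(r)=\varphi(r)+x(r)\,y_1.
\end{equation}
Then $\varphi$ is an augmentation which kills every $y_i$, and
$x:\bar R\to\bar A$ is a closed $\bar A$-linear $\varphi$-derivation with
$x(y_1)=1$.

\subsection{The value of the form}

The map $T\to\bar R$ carries $Z$ to a class of
$\Gamma=\bar A\otimes^{\mathbf L}_{\bar R}\bar A$, also denoted by $Z$.

\begin{proposition}[A nonscalar self-intersection]\label{prop:value}
The algebra $\bar R$ is a Poincar\'e family of dimension $N$ with fibre
integration $\Pi$. Its fibre is $(c-1)$-connected, and in case \textup{(II)}
its second cohomology is spanned by $y_1$. Moreover $\chi(Z)=\pm2\ell$.
\end{proposition}
\begin{proof}
\emph{Step 1: the underlying module.}
Consider the $T$-submodule
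\[
 P_0=(S\oplus S^*)\oplus(E\nu\oplus E\nu^*)\oplus(K'\mu\oplus E\mu^*)
 \subset P.
\]
For the form $\Pi(rr')$, the three bracketed pairs are orthogonal and each
of the six summands is isotropic. The first two pairs are perfectly paired.
The third is perfectly paired after applying $\varepsilon:K'\to E$.

The map $P_0[\sigma]\to P$ is a quasi-isomorphism. It is the identity on all
summands except $\sigma K'\mu\to E\mu'$ and $\sigma E\mu^*\to K^*$, where
it is $\varepsilon$ and its dual. Since $\widetilde P$ is semifree over
$T[\sigma]$, its map to $P$ lifts up to homotopy to $P_0[\sigma]$. Both
$\widetilde P$ and $P_0[\sigma]$ are semifree over $A_1$. Base change
therefore gives a quasi-isomorphism
\[
 \bar R\longrightarrow\bar A\otimes_{A_0}P_0
\]
of $\bar A\otimes_{A_0}T$-modules which preserves the form and $\varphi$ up
to homotopy. In particular, the cohomology of the fibre is that of
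$\Q\otimes_{A_0}P_0$, and the form is perfect on it. The summands other
than $S$ lie in degrees greater than $c$. This proves the assertions about
the fibre.

\emph{Step 2: the Thom morphism.}
Use \eqref{eq:thom} to compute $\tau:C\to\bar A\otimes_{A_0}P_0$. Its
component in any summand is determined by the restriction of $\varphi$ to
the other summand of the pair. Since $\varphi$ vanishes on $S^*$ and on
$E\nu$, the components in $S$ and $E\nu^*$ may be taken to be zero. The
first two pairs then contribute nothing to $\chi$.

Let $\tau_1$ and $\tau_2$ be the components in $K'\mu$ and $E\mu^*$. We may
take
\[
 \tau_1(u)=\pm(-1)^{p|u|}\alpha'\gamma(u)\mu.
\]
Indeed, $\varepsilon\gamma=y_1\varepsilon$, so for $r\in E\mu^*$ both sides
of \eqref{eq:thom} factor through $A_0\otimes_TE\mu^*=A_0\mu^*$. For one
choice of sign, both send $1\otimes\mu^*$ to $\alpha'$.

\emph{Step 3: evaluation on $Z$.}
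By \eqref{eq:thom} we have
$\Pi\circ(\tau_2\cdot\tau_1)\simeq\varepsilon\cdot\varphi\tau_1$. By
\eqref{eq:Z}, its value on $Z$ is
\[
 \pm\varphi\tau_1(\zeta_1\cdots\zeta_k)
 =\pm\alpha'\varphi(\xi_1\cdots\xi_k\,\mu)=\pm\alpha\alpha'=\pm\ell.
\]
By \eqref{eq:symmetry} and \eqref{eq:Z}, the value of
$\Pi\circ(\tau_1\cdot\tau_2)$ on $Z$ is $(-1)^{N+k}$ times this. Since
$N+k$ is even, the two terms add.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}\textup{(2)}]
Use case (I), with $k=1$ for odd $N$ and $k=2$ for even $N$. The base
$\bar A=H$ has dimension $N+k(c-1)=q_0$. We have $\pi(Z)=0$ and
$\chi(Z)\neq0$, so \eqref{eq:formula} fails by \eqref{eq:scalar}.
\end{proof}

\section{Two families with strict gaps}\label{sec:gaps}

To apply Proposition~\ref{prop:obstruction}, we must prevent a correction
from vanishing on the relevant elements. We first degenerate the fibre of
$\bar R$ to a connected sum. That fibre has a second deformation, which
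fixes the value of every correction on one monomial.

\subsection{Degeneration to a connected sum}

From now on we use case (II), where $N=23$ and $|\ell|=34$. Let $|t|=20$ and
$A'=\bar A[t]/(t^8)$. This base has zero differential and vanishes above
degree $6+34+140=180$.

\begin{proposition}[The first deformation]\label{prop:first}
There is a split model $R'=A'\otimes\Lambda W$ whose fibre is the minimal
model of a $63$-dimensional connected sum $F$ of products of two spheres,
with $W^{<22}=0$ and $W^{22}=\Q y$. Its ideal $I'=(W)$ has the following
properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is an $A'$-linear cocycle $x':I'/(I')^2\to A'$ with $x'(y)=1$.
\item There are $w_2,w_3\in I'$ with $dw_i=a_iy^2$.
\item The class $\lambda=t^7\ell$ lies in $\mathfrak s(R')$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the Rees algebra.}
The map $\Pi:\bar R\to\bar A$ is surjective, and it vanishes on $\bar A$
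because $\Pi(1)$ has negative degree. Form the Rees algebra of the
filtration $\bar A\subset\ker\Pi\subset\bar R$:
\[
 R_t=\bar A\oplus t\ker\Pi\oplus t^2\bar R[t]\ \subset\ \bar R[t].
\]
It is an $\bar A[t]$-algebra augmented by $\varphi$. It has a filtration by
$\bar A[t]$-submodules with quotients $\bar A[t]$,
$t(\ker\Pi/\bar A)[t]$ and $t^2\bar A[t]$. These are homotopically
projective, and projective as graded modules, so the same holds for $R_t$.

The quotient $R_t/tR_t$ is the associated graded algebra of $\bar R$. Hence
the fibre of $R_t$ has cohomology
\[
 \Q\ \oplus\ t\bigoplus_{i=2}^{21}H^i(\Q\otimes_{\bar A}\bar R)
 \ \oplus\ t^2H^{23}(\Q\otimes_{\bar A}\bar R),
\]
and the product of two middle classes is given by the old duality pairing.
This is a Poincar\'e duality algebra of dimension $63$, with middle classes
in degrees $22$ to $41$, and $ty_1$ spans degree $22$. As $63$ is odd, it is
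the cohomology of a connected sum $F$ of products $S^i\times S^{63-i}$,
$22\leq i\leq31$. A CDGA whose cohomology is $l$-connected and vanishes
above degree $3l+1$ is formal \cite[Corollary~5.16]{HS}. With $l=21$, this
shows that the fibre of $R_t$ models $F$.

\emph{Step 2: the self-intersection form.}
The map $t^{-2}\Pi$ is a fibre integration for $R_t$. The elements $ty_1$,
$t^2y_2$ and $t^2y_3$ lie in the augmentation ideal of $R_t$ and satisfy
\begin{equation}\label{eq:rescaled}
 d(t^2y_i)=a_i(ty_1)^2\qquad(i=2,3).
\end{equation}
Their Koszul complex has generators $t\zeta_1,t^2\zeta_2,t^2\zeta_3$, and
it supplies a cocycle $Z_t$ corresponding to $t^5Z$. After inverting $t$,
the algebra $R_t$ becomes $\bar R[t^{\pm1}]$, its Thom morphism becomes
$t^2\tau$, and its self-intersection form $\chi_t$ becomes $t^2\chi$. Thus
$\chi_t(Z_t)=\pm2t^7\ell$ in $\bar A[t^{\pm1}]$, and therefore in
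$\bar A[t]$.

\emph{Step 3: the split model.}
Let $R'\to A'\otimes_{\bar A[t]}R_t$ be a split model. Its generator $y$ of
lowest degree is closed and spans $H^{22}(I')$. Normalize it to represent
$[ty_1]$. The derivation $x$ of \eqref{eq:psi} vanishes on $\bar A$, so
$t^{-1}x$ is a derivation $R_t\to\bar A[t]$ which sends $ty_1$ to $1$. Its
pullback to $R'$ gives (i). By \eqref{eq:rescaled}, $[a_iy^2]=0$ in
$H(I')$, which is (ii). Step~2 and base change give (iii).
\end{proof}

\subsection{A second deformation of the same fibre}

Fix $m\geq12$ and put
\[
 A''=\Q[s]/(s^{m-2})\otimes\Lambda(b),\qquad|s|=22,\quad|b|=3,
\]
with zero differential. Its top degree is $22m-63$, spanned by $s^{m-3}b$.

\begin{lemma}[The second deformation]\label{lem:second}
There is a split model $R''=A''\otimes\Lambda W$, with the same fibre as
$R'$, in which every fibre integration sends $y^m$ to a nonzero multiple of
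$s^{m-3}b$.
\end{lemma}
\begin{proof}
Write $H^*(F;\Q)=\Q\{1,y,v,yv\}\oplus V$, where $|v|=41$ and $V$ lies in
degrees $23$ to $40$. For $u,u'\in V$, write $uu'=\langle u,u'\rangle yv$.
Consider the free $A''$-module
\[
 \frac{A''[y]\otimes\Lambda(v)}{(y^2-sy-bv)}\ \oplus\ (A''\otimes V),
\]
with zero differential and with products $yV=vV=0$ and
$uu'=\langle u,u'\rangle(y-s)v$. It is associative because $y$, $v$ and $V$
annihilate $(y-s)v$. It has an augmentation which kills $y$, $v$ and $V$,
and its fibre is $H^*(F;\Q)$. Induction gives
\[
 y^i=s^{i-1}y+s^{i-2}bv+(i-2)s^{i-3}b\,yv\qquad(i\geq3),
\]
so $y^m=(m-2)s^{m-3}b\,yv$. Let $R''$ be a split model of this family. Since
$F$ is formal, its fibre can be identified with that of $R'$. The generator
of $W^{22}$ maps to a nonzero multiple of $y$, and the assertion follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
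Put $m=n+1\geq12$.

\emph{Step 1: the two models.}
Let $A_\vee=A'\times_\Q A''$ and
$R_\vee=R'\times_{\Lambda W}R''=A_\vee\otimes\Lambda W$. Choose a fibre
integration $\Pi$ for $R_\vee$, and put $\omega=\Pi(y^m)$. Its degree is
$22m-63>180$. By Lemma~\ref{lem:second}, $\omega$ is a nonzero multiple of
$s^{m-3}b$, and it spans the top degree of $A_\vee$. Every other monomial
of $\Lambda^{\geq m}W$ has degree greater than $22m$, so $\Pi$ vanishes on
it.

Let $\eta$ have even degree $22m-64>180$. For $r=1,2$ define
\[
 A'_r=A'[\eta]/(\eta^{r+1}),\qquad A_{(r)}=A'_r\times_\Q A''.
\]
Give $A_{(r)}$ the differential which sends $\eta$ to $\omega$ and all other
monomials to zero. This is a derivation, because $\eta$ is indecomposable
and $\omega$ is annihilated by all elements of positive degree. Let
$R=A_{(r)}\otimes_{A_\vee}R_\vee$, with ideal $I=(W)$, and let $f_r$ be the
section which it models.

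\emph{Step 2: $\msecat(f_r)<m$.}
The map $w\mapsto x'(w)y$ extends to a CDGA morphism
$\bigoplus_i(I')^i/(I')^{i+1}\to(A'[y],0)$. Its coefficient of $y^m$ is an
$A'$-linear cocycle $x_m:(I')^m\to A'$. It sends $y^m$ to $1$ and every
other monomial of $\Lambda^{\geq m}W$ to $(A')^+$.

For $z\in A_\vee\otimes\Lambda^{\geq m}W$ with image $z'\in(I')^m$, put
$h(z)=\eta\,x_m(z')$. This is $A_\vee$-linear since $\eta\,(A'')^+=0$, and
it extends $A_{(r)}$-linearly to $I^m$. We have
$\partial h(z)=\omega\,x_m(z')$, which is $\omega$ on $y^m$ and zero on the
other monomials. Thus $\partial h=\Pi|_{I^m}$, and
Proposition~\ref{prop:obstruction}(i) applies.

\emph{Step 3: the lower bounds.}
Let $h$ now be any correction. The equation $\Pi_h(y^m)=0$ reads
$dh(y^m)=\omega$. The part of $A_{(r)}$ of degree $22m-64$ is $\Q\eta$,
since $A'$ vanishes above degree $180$ and the degrees of $A''$ are
congruent to $0$ or $3$ modulo $22$. Therefore
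\[
 h(y^m)=\eta.
\]
Change base along the projection $A_{(r)}\to(A'_r,0)$. The model becomes
$A'_r\otimes_{A'}R'$, and $\lambda$ lies in its self-intersection ideal.
For $i=2,3$, the element $z_i=w_iy^{m-2}$ is admissible, with
$dz_i=a_iy^m$. The element $\Pi(z_i)$ of $A'$ has degree greater than
$180$, so it is zero. Hence
\[
 \Pi_h(z_i)=h(dz_i)=a_i\eta.
\]
For $r=1$ we have $\Pi_h(z_2)\lambda=a_2\eta\,t^7\ell\neq0$. For $r=2$ we
have $\Pi_h(z_2)\Pi_h(z_3)\lambda=a_2a_3\eta^2t^7\ell\neq0$. Since $h$ was
arbitrary, Proposition~\ref{prop:obstruction} gives
\[
 \relcat(f_1)\geq m,\qquad\secat(f_2)\geq m.
\]

\emph{Step 4: $\secat(f_1)<m$.}
We use the standard comparison of module and algebra retractions below
twice the connectivity. Let $r=1$. The base vanishes above degree
$22m+116$, so $H(R)$ vanishes above degree $22m+179$, which is less than
$44m-2$.

Choose a semifree resolution $R\otimes U\to I^m$ with $U$ in degrees at
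least $22m$. Let $Q=R\oplus(R\otimes U)[1]$ be the cone of its map to $R$.
Then $Q\to R/I^m$ is a quasi-isomorphism, and Step~2 gives a module
retraction $Q\to R$. Both maps extend multiplicatively to the relative
Sullivan algebra $\widehat Q=R\otimes\Lambda(U[1])$, which coincides with
$Q$ below degree $44m-2$. Hence $H(\widehat Q)\to H(R/I^m)$ is surjective,
with kernel in degrees at least $44m-2$.

A relative Sullivan model of $R/I^m$ is therefore obtained from
$\widehat Q$ by adjoining generators whose differentials have degrees at
least $44m-2$. Since $H(R)$ vanishes in those degrees, the algebra
retraction $\widehat Q\to R$ extends over these generators one at a time.
Theorem~\ref{thm:criteria}(b) gives $\secat(f_1)<m$.

\emph{Step 5: conclusion.}
Steps~2--4 and \eqref{eq:chain} give the triple $(m-1,m-1,m)$ for $f_1$ and
the triple $(m-1,m,m)$ for $f_2$. The finite-dimensional algebra $A_{(r)}$
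models a finite simply connected complex. That complex is a homotopy
retract of a closed simply connected manifold, namely the double of a
regular neighbourhood in a Euclidean space of large dimension. Pull the
fibration back along the rationalized retraction. The old and new
fibrations are pullbacks of each other, so their sections have the same
three invariants.
\end{proof}

\section{The remaining questions}\label{sec:questions}

Two quantitative points are not settled here.
\begin{enumerate}[label=\textup{\arabic*.},leftmargin=*]
\item \emph{What is the least value at which a duality fibre allows a gap?}
The restriction $n\geq11$ comes from the degree counts in
Section~\ref{sec:gaps}. There is no gap for $n=0$
\cite[Theorem~1.3]{ParentI}. We do not decide the cases $1\leq n\leq10$.
\item \emph{What is the least dimension of a base with a gap?}
Theorem~\ref{thm:range} gives the threshold for the formula
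\eqref{eq:formula}. The obstructions of Proposition~\ref{prop:obstruction}
multiply $\chi$ by further classes, so equality of the three invariants may
persist beyond that threshold.
\end{enumerate}

\end{document}
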